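\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Orders generated by powers]{An Asymptotically Sharp Bound for Orders Generated by Powers of Integral Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

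\begin{abstract}
Let $\cO$ be an integrally closed finitely generated domain of characteristic zero, and let $q$ and $r$ be integral over $\cO$ with no power in $\cO$. Nguyen bounded the number of nondegenerate solutions $(m,n)$ of $\cO[q^m]=\cO[r^n]$ in terms of a parameter $d$ that controls certain degrees and unit ranks. His bound is at least exponential in $d$. We prove that the best possible bound is $(1+o(1))d^2$, and that only the unit ranks are needed. We also answer his question on effectiveness in two cases: over rings of $S$-integers when the field generated by a power of $q$ has a real place, and over $\Z$ when no power of $q$ is imaginary quadratic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We write $\N=\{1,2,\ldots\}$. In this paper $\cO$ is an integrally closed domain of characteristic $0$, finitely generated as a $\Z$-algebra. Its fraction field is $K$, and we view $\Qbar$ inside $\bar K$. We fix $q,r\in\bar K$ integral over $\cO$ such that \emph{no positive power of $q$ or of $r$ lies in $\cO$}, and we study the equation
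\begin{equation}\label{eq:main}
\cO[q^m]=\cO[r^n],\qquad (m,n)\in\N^2.
\end{equation}

\begin{definition}\label{def:degenerate}
A solution of \eqref{eq:main} is degenerate if $q^m/r^n\in\cO^*$, or $q^mr^n\in\cO^*$, or $r^n$ is quadratic over $K$ with conjugate $(r^n)'$ and $q^m/(r^n)'\in\cO^*$.
\end{definition}

These are the pairs in the set $\mathcal A_{\cO,q,r}\cup\mathcal B_{\cO,q,r}\cup\mathcal C_{\cO,q,r}$ of \cite{Nguyen}. There may be infinitely many of them.

\begin{definition}\label{def:rho}
Let $L$ be the Galois closure of $K(q,r)/K$ and let $G=\Gal(L/K)$. For $\sigma\in G$ put $R_\sigma=\cO[q,r,\sigma(q),\sigma(r)]$. We denote by $\rho=\rho(\cO,q,r)$ the largest rank of the groups $R_\sigma^*$. We denote by $d(\cO,q,r)$ the maximum of $\rho$, $[K(q):K]$, $[K(r):K]$, and the number of roots of unity in $K$.
\end{definition}

These numbers are finite by \cite{Roquette}. The following results are known.
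\begin{itemize}
\item[(i)] Gy\H{o}ry \cite{Gyory} and Evertse and Gy\H{o}ry \cite{EG} showed that $\cO[r]$ has boundedly many generators up to the maps $x\mapsto ux+a$ with $u\in\cO^*$ and $a\in\cO$.
\item[(ii)] Bell and Hare \cite{BellHare} proved finiteness results for \eqref{eq:main} when $\cO=\Z$ and either $m=n$, or $q=r$ and $n$ is fixed. They assumed a multiplicative independence condition on the conjugates.
\item[(iii)] Nguyen \cite[Theorem~1.4]{Nguyen} proved that the number of nondegenerate solutions of \eqref{eq:main} is bounded in terms of $d(\cO,q,r)$. Bell and Nguyen \cite{BellNguyen} treated positive characteristic.
\end{itemize}

The bound in (iii) comes from the general estimate for unit equations in \cite{ESS} and is at least exponential in $d(\cO,q,r)$. We know of no published improvement. Our main result gives the true size of the bound, including the leading constant.

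\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an effectively computable constant $c_1$, depending only on $\eps$, such that the following hold.
\begin{itemize}
\item[(a)] Equation \eqref{eq:main} has at most $\rho^2+c_1(\rho+1)^{3/2+\eps}$ nondegenerate solutions.
\item[(b)] These solutions give at most $c_1(\rho+1)^{1+\eps}$ distinct rings $\cO[q^m]$.
\item[(c)] For each integer $d\geq2$ there is a triple $(\cO,q,r)$ with $\rho=d(\cO,q,r)=d$ that has at least $d^2+d$ nondegenerate solutions. There is another such triple whose nondegenerate solutions give at least $d$ distinct rings.
\end{itemize}
\end{theorem}

Since $\rho\leq d(\cO,q,r)$, we obtain:

\begin{corollary}\label{cor:sharp}
Let $C(d)$ be the largest number of nondegenerate solutions of \eqref{eq:main} among all triples with $d(\cO,q,r)\leq d$. For $d\geq2$ we have
$$d^2+d\leq C(d)\leq d^2+O_\eps(d^{3/2+\eps}).$$
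\end{corollary}

The next statement is a polynomial version of \cite[Corollary~1.5]{Nguyen}.

\begin{corollary}
Let $K$ be a number field with ring of integers $\cO_K$, and let $q$ be an algebraic integer with no positive power in $K$. Then $\cO_K[q^m]=\cO_K[q^n]$ has $O([K(q):\Q]^4)$ solutions with $m\neq n$. The implied constant is absolute.
\end{corollary}
\begin{proof}
When $r=q$, a degenerate solution has $q^{m-n}\in K$ or $q^{m+n}\in K$, so $m=n$. Dirichlet's unit theorem gives $\rho<[K(q):\Q]^2$.
\end{proof}

Nguyen also asks for an upper bound on the nondegenerate solutions themselves \cite[Question~6.1]{Nguyen}. We give a partial answer.

\begin{theorem}\label{thm:effective}
Let $\cO$ be a ring of $S$-integers in a number field $K$. Assume one of the following:
\begin{itemize}
\item[(a)] $K(q^j)$ has a real embedding for some $j\in\N$.
\item[(b)] $\cO=\Z$, and no positive power of $q$ lies in an imaginary quadratic field.
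\end{itemize}
Then every nondegenerate solution of \eqref{eq:main} satisfies $\max\{m,n\}\leq c_2$, where $c_2$ is effectively computable in terms of $\cO$, $q$, and $r$.
\end{theorem}

This covers the Pisot numbers that motivated \cite{BellHare}. The remaining case over $\Z$, which we cannot settle, is discussed in Section~\ref{sec:last}.

As in \cite{Nguyen}, the proof of Theorem~\ref{thm:main} starts from the units
$(\sigma(q^m)-q^m)/(\sigma(r^n)-r^n)$. We then count two things separately. First, only $\rho+O((\rho+1)^{1/2+\eps})$ exponents $m$ give a ring $\cO[q^m]$ that has already occurred for a smaller exponent. In the algebraic case we prove this by attaching a different place to almost every such $m$. Second, we count the rings. After removing $O((\rho+1)^{1+\eps})$ exponents, the logarithmic vectors of the relevant points lie near a fixed real plane. The Subspace Theorem then costs only an absolute constant. When $\sigma(q)/q$ is transcendental we use a bound for torsion points on curves instead. An averaging argument lets us work with a single $\sigma$, so that no factor depending on the degrees appears.

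Section~\ref{sec:prelim} lists the results that we quote. Section~\ref{sec:cyclo} contains the diophantine estimates. Theorems~\ref{thm:main} and~\ref{thm:effective} are proved in Sections~\ref{sec:proof} and~\ref{sec:add}, and the last section contains open questions.

\section{Some Preliminary Results}\label{sec:prelim}
Except in Theorem~\ref{thm:logs}(c) and Section~\ref{sec:add}, implied constants are effectively computable and depend at most on $\eps$. We freely replace fixed multiples of $\eps$ by $\eps$.

\subsection{Heights}
Let $E$ be a number field of degree $D$. For a place $v$ of $E$, let $|\cdot|_v$ extend the standard absolute value on $\Q$, and put $\delta_v=[E_v:\Q_v]/D$. The height of $\bfx=(x_1,\ldots,x_k)\in E^k$ is
$$h(\bfx)=\sum_v\delta_v\log\max\{1,|x_1|_v,\ldots,|x_k|_v\}.$$
For $x\in E\setminus\{0,1\}$ put
$$\lambda_v(x)=\log^+|x|_v-\log|x-1|_v=\lambda_v(1/x).$$
This is at least $0$ at finite places and at least $-\log2$ at infinite places. By the product formula,
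\begin{equation}\label{eq:lambda}
\sum_v\delta_v\lambda_v(x)=h(x),\qquad \sum_v\delta_v|\lambda_v(x)|\leq h(x)+2.
\end{equation}

Part (a) below follows from Dobrowolski's theorem \cite{Dobrowolski}. Parts (b) and (c) are standard consequences of the estimates for linear forms in logarithms in \cite{BW} and \cite{Yu}.

\begin{theorem}\label{thm:logs}
Let $\alpha\in E^*$ be not a root of unity.
\begin{itemize}
\item[(a)] We have $h(\alpha)\gg[\Q(\alpha):\Q]^{-1-\eps}$.
\item[(b)] For $v\mid\infty$ and $m\in\N$ we have $|\lambda_v(\alpha^m)|\ll D^5(1+h(\alpha))\log 2m$.
\item[(c)] Let $\Sigma$ be a finite set of places of $E$ containing the infinite ones. For $v\in\Sigma$ and every $\Sigma$-unit $x\neq1$ we have $|\lambda_v(x)|\ll\log(2+h(x))$. Here the constant is effectively computable in terms of $E$ and $\Sigma$.
\end{itemize}
\end{theorem}

\subsection{Unit equations}
We need the following cases of Theorems 1.1, 1.2, and 2.1 of Evertse, Schlickewei, and Schmidt \cite{ESS}.

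\begin{theorem}\label{thm:ESS}
There are explicit absolute constants $c_3$ and $\kappa\in(0,1)$ such that the following hold for $k\in\{2,3\}$.
\begin{itemize}
\item[(a)] Let $a_1,\ldots,a_k\in\Qbar^*$, and let $\Gamma\subset(\Qbar^*)^k$ be a group of rank at most $2$. Then $a_1x_1+\cdots+a_kx_k=1$ has at most $c_3$ solutions in $\Gamma$ with no vanishing subsum.
\item[(b)] Let $a_\nu,\gamma_\nu\in\Qbar^*$ for $1\leq\nu\leq6$. The set of $j\in\Z$ with $\sum_\nu a_\nu\gamma_\nu^j=0$ is a union of at most $c_3$ single integers and residue classes.
\item[(c)] Let $\Gamma\subset(\Qbar^*)^k$ be a group of rank $1$, not necessarily finitely generated. Consider the points $\bfy$ with $y_1+\cdots+y_k=1$ that have the form $\bfx\bfz$ with $\bfx\in\Gamma$, $\bfz\in(\Qbar^*)^k$, and $h(\bfz)\leq4\kappa(1+h(\bfx))$. They lie in at most $c_3$ proper linear subspaces of $\Qbar^k$.
\end{itemize}
\end{theorem}

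The constant $\kappa$ is fixed from now on. For $\bfy\in(E^*)^k$ put $\ell(\bfy)=(\delta_v\log|y_i|_v)_{v,i}$. We view it in the space of finitely supported real vectors with the $\ell^1$-norm. For $k\leq3$ we have $h(\bfy)\leq\|\ell(\bfy)\|\leq6h(\bfy)$.

\begin{corollary}\label{cor:plane}
Let $k\in\{2,3\}$ and let $W$ be a real subspace of dimension at most $2$. Consider the points $\bfy\in(E^*)^k$ of positive height such that $y_1+\cdots+y_k=1$ and $\ell(\bfy)$ is within $\kappa h(\bfy)$ of $W$. They lie in $O(1)$ proper linear subspaces of $\Qbar^k$.
\end{corollary}
\begin{proof}
The vectors $\ell(\bfy)/h(\bfy)$ are within $\kappa$ of the ball of radius $7$ in $W$. So the points fall into $O(1)$ classes, in each of which these vectors differ by at most $3\kappa$. Fix a point $\bfy_0$ in a class, and let $\Gamma$ be the division group of $\langle\bfy_0\rangle$. For $\bfy$ in this class, take a rational $t>0$ close enough to $h(\bfy)/h(\bfy_0)$, and let $\bfx\in\Gamma$ be a value of $\bfy_0^t$. Then
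$$h(\bfy\bfx^{-1})\leq\|\ell(\bfy)-t\ell(\bfy_0)\|\leq4\kappa h(\bfx),$$
and Theorem~\ref{thm:ESS}(c) applies.
\end{proof}

\subsection{Torsion points on curves}
The following is the main theorem of Beukers and Smyth \cite{BS}.

\begin{theorem}\label{thm:BS}
Let $f\in\Qbar[X^{\pm1},Y^{\pm1}]$ be irreducible, and let $V$ be the area of its Newton polygon. If $f$ vanishes at more than $22V$ pairs of roots of unity, then the curve $f=0$ has the form $X^iY^j=\zeta$ with $\zeta$ a root of unity.
\end{theorem}

\section{Cyclotomic Values and Quotients of Binomials}\label{sec:cyclo}
\subsection{Notation}\label{subsec:local}
In the first three subsections, $E$ is a number field of degree $D$ and $S$ is a set of $s$ places of $E$ containing the infinite ones. Thus $D\leq2s$. We fix $\alpha\in E^*$, not a root of unity, and write $h=h(\alpha)$. As usual $\Phi_m$ is the cyclotomic polynomial, and $\phi$, $\mu$, $\tau$ are the Euler, M\"obius, and divisor functions. Put
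$$\psi_v(m)=\phi(m)\log^+|\alpha|_v-\log|\Phi_m(\alpha)|_v=\sum_{l\mid m}\mu(m/l)\lambda_v(\alpha^l).$$
By \eqref{eq:lambda} we have $\sum_v\delta_v\psi_v(m)=\phi(m)h$.

Theorem~\ref{thm:logs} gives $1/h\ll D^2$, and $|\lambda_v(\alpha^l)|\ll D^7h\log2l$ for $v\mid\infty$. Hence we can take $T=c_4D^8$, with $c_4$ a large absolute constant, so that $T>4/h$ and every $m>T$ satisfies
\begin{equation}\label{eq:T}
\max_{v\mid\infty}\sum_{l\mid m}|\lambda_v(\alpha^l)|\leq\frac{\kappa\phi(m)h}{20},\qquad
\log m+\sum_{p\leq D+1}\frac{\log p}{p-1}\leq\frac{\phi(m)h}{4}.
\end{equation}

A finite place with $|\alpha|_v\neq1$ has $\lambda_v(\alpha^m)=\psi_v(m)=0$ for all $m$, and we ignore such places. To every other place we attach an integer $a_v$.

Let $v\mid p$ and $|\alpha|_v=1$. Let $\omega\in E_v$ be the root of unity of order prime to $p$ with $|\alpha-\omega|_v<1$. Only finitely many roots of unity are as close to $\alpha$ as $\omega$ is. Choose a root of unity $\zeta_v\in\bar E_v$ closest to $\alpha$, and let $a_v$ be its order. The ultrametric inequality gives
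\begin{equation}\label{eq:nearest}
|\alpha-\zeta|_v\geq|\zeta_v-\zeta|_v\quad\text{for every root of unity $\zeta$.}
\end{equation}
We have $|\alpha-\omega|_v\leq p^{-1/D}$, while distinct roots of unity are at distance at least $p^{-1/(p-1)}$. So if $p>D+1$, then $\zeta_v=\omega$ and $p\nmid a_v$.

Let $v\mid\infty$ and embed $E$ in $\C$ accordingly. Put $z_v=\alpha$ if $|\alpha|\leq1$, and $z_v=1/\bar\alpha$ otherwise. Then
$$\lambda_v(\alpha^m)=-\log|1-z_v^m|,\qquad \psi_v(m)=-\log|\Phi_m(z_v)|.$$
Distinct roots of unity of order at most $T$ are at distance at least $4T^{-2}$. So at most one of them is within $T^{-2}$ of $z_v$. Let $a_v$ be its order, or $1$ if there is none.

\subsection{Cyclotomic values with no zero outside $S$}
Comparing $\phi(m)h$ with local contributions is the method of Schinzel \cite{Schinzel}. The set in the next proposition is finite by Baker, Ih, and Rumely \cite{BIR}. When $\alpha$ is a unit and $S$ has no finite places, Silverman \cite{Silverman} bounded its size by $D^{1+o(1)}$; see also \cite{Stewart}. Yap \cite{Yap} allows one exception for each finite place, as we do. For our application the coefficient of $s$ has to be exactly $1$ and the error has to be $o(D)$.

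\begin{proposition}\label{prop:cyclo}
The set $\cM$ of $m\in\N$ such that $\psi_v(m)=0$ for all $v\notin S$ has at most $s+O(D^{1/2+\eps})$ elements.
\end{proposition}
\begin{proof}
For $v\mid\infty$ put $b_v=a_v$. For $v\mid p$ let $b_v$ be the smallest number $a_vp^j$, $j\geq0$, that exceeds $\sqrt D$. Let $\cM'$ consist of the $m\in\cM$ with $m>\sqrt D$ and $m\neq b_v$ for all $v\in S$. It suffices to prove $|\cM'|\ll D^{1/2+\eps}$. For $m\in\cM'$ write
$$\phi(m)h=N_m+I_m,\qquad N_m=\sum_{v\in S,\ v\nmid\infty}\delta_v\psi_v(m),\qquad I_m=\sum_{v\mid\infty}\delta_v\psi_v(m).$$

\textbf{Finite places.} Let $m\in\cM'$, and let $v\in S$ lie over $p$. Then $m\neq a_v$, and \eqref{eq:nearest} gives $0\leq\psi_v(m)\leq-\log|\Phi_m(\zeta_v)|_v$. The right side is zero except in two cases.
\begin{itemize}
\item $m=a_vp^{-j}$ with $j\geq1$. Then $p\leq D+1$. All such $m$ divide $a_v/p$, so the sum of $\psi_v(m)$ over them is at most $-\log|\zeta_v^{a_v/p}-1|_v=(\log p)/(p-1)$.
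\item $m=a_vp^j$ with $j\geq1$. Then $m=b_vp^i$ with $i\geq1$. The polynomial $\Phi_m$ divides $(X^m-1)/(X^{m/p}-1)$, whose value at $\zeta_v$ is $p$. So $\psi_v(m)\leq\log p$.
\end{itemize}
Since $\sum_{v\mid p}\delta_v=1$, we get $N_m\leq\log m+\sum_{p\leq D+1}(\log p)/(p-1)$. By \eqref{eq:T}, every $m\in\cM'$ is therefore at most $T$. The same two estimates give
$$\sum_{m\in\cM'}\frac{N_m}{m}\leq\frac{2}{\sqrt D}\sum_{p\leq T}\frac{\log p}{p-1}\ll D^{-1/2+\eps}.$$
We have $\phi(m)h/m\gg D^{-1-\eps}$ for $m\leq T$. Hence only $O(D^{1/2+\eps})$ elements of $\cM'$ have $N_m\geq\phi(m)h/4$. Let $\cM''$ be the set of the others. They satisfy $I_m>3\phi(m)h/4$.

\textbf{Infinite places.} We use a discriminant estimate of the kind familiar from the equidistribution of small points \cite{Bilu}, \cite{FRL}. Let $\alpha_1,\ldots,\alpha_{D_0}$ be the distinct conjugates of $\alpha$ in $\C$. Form $z_i$ from $\alpha_i$ as in Section~\ref{subsec:local}, and put
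$$t=1-T^{-3},\qquad \pi_k=\frac1{D_0}\sum_iz_i^k.$$
For $i\neq j$ we have
$$|1-z_i\bar z_j|\geq\frac{|\alpha_i-\alpha_j|}{\max\{1,|\alpha_i|\}\max\{1,|\alpha_j|\}}.$$
This is an equality if exactly one of $\alpha_i,\alpha_j$ lies outside the unit circle. Otherwise it is the inequality $|1-z_i\bar z_j|\geq|z_i-z_j|$. The discriminant of the minimal polynomial of $\alpha$ over $\Z$ is a nonzero integer, so $\prod_{i\neq j}|1-z_i\bar z_j|\geq\exp(-2D_0^2h)$. Also $|1-tw|\geq\max\{t|1-w|,1-t\}$ for $|w|\leq1$. Therefore
\begin{equation}\label{eq:energy}
\begin{split}
\sum_{k\geq1}\frac{t^k|\pi_k|^2}{k}&=-\frac1{D_0^2}\sum_{i,j}\log|1-tz_i\bar z_j|\\
&\leq2h+\log\frac1t+\frac{3\log T}{D_0}\ll D^\eps h,
\end{split}
\end{equation}
where the last step uses Theorem~\ref{thm:logs}(a). Define
\begin{align*}
B_l&=-\frac1{D_0}\sum_i\log|1-(tz_i)^l|=\operatorname{Re}\sum_{j\geq1}\frac{t^{jl}\pi_{jl}}{j},\\
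A_m&=-\frac1{D_0}\sum_i\log|\Phi_m(tz_i)|=\sum_{l\mid m}\mu(m/l)B_l.
\end{align*}
The Cauchy--Schwarz inequality gives $B_l^2/l\leq3\log T\sum_{k:\,l\mid k}t^k|\pi_k|^2/k$. We sum over $l$. For $k\leq T^4$ we have $\tau(k)\ll D^\eps$, and $\sum_{k>T^4}t^k\leq T^3e^{-T}\ll h$. So \eqref{eq:energy} gives $\sum_lB_l^2/l\ll D^\eps h$. Using Cauchy--Schwarz once more,
\begin{equation}\label{eq:moment}
\sum_{m\leq T}\frac{A_m^2}{m}\leq\sum_{m\leq T}\frac{\tau(m)}{m}\sum_{l\mid m}B_l^2\ll D^\eps h.
\end{equation}

Let $m\in\cM''$, and let $\zeta$ be a primitive $m$-th root of unity. Since $m\neq a_v$ for all $v\mid\infty$, we have $|z_i-\zeta|\geq T^{-2}$ for all $i$. Hence $|tz_i-\zeta|\leq(1+1/T)|z_i-\zeta|$, and
$$A_m\geq I_m-\phi(m)/T\geq\phi(m)h/2.$$
Now \eqref{eq:moment} yields $\sum_{m\in\cM''}m\ll D^\eps/h\ll D^{1+\eps}$. Thus $|\cM''|\ll D^{1/2+\eps}$.
\end{proof}

\subsection{The contribution of $S$ to $\alpha^m-1$}

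\begin{proposition}\label{prop:Spart}
All but $O(s^{1+\eps})$ integers $m\in\N$ satisfy
\begin{equation}\label{eq:Spart}
2+\sum_{v\in S}\delta_v|\lambda_v(\alpha^m)|\leq\frac{\kappa}{4}\,h(\alpha^m).
\end{equation}
\end{proposition}
\begin{proof}
Put $e_v=-\log|m|_v+(\log p)/(p-1)$ for $v\mid p$, and $e_v=\log(5T^2)$ for $v\mid\infty$. We claim that if $v$ is finite or $m\leq T$, then
\begin{equation}\label{eq:local}
|\lambda_v(\alpha^m)|\leq
\begin{cases}|\lambda_v(\alpha^{a_v})|+e_v&\text{if $a_v\mid m$,}\\ e_v&\text{otherwise.}\end{cases}
\end{equation}
Let $v\mid p$, and apply \eqref{eq:nearest} to the factors of $\alpha^m-1$. If $a_v\mid m$ we get
$$|\alpha^m-1|_v\geq|m|_v|\alpha-\zeta_v|_v\geq|m|_v|\alpha^{a_v}-1|_v.$$
Otherwise we get $|\alpha^m-1|_v\geq|\zeta_v^m-1|_v\geq p^{-1/(p-1)}$.

Let $v\mid\infty$. Write $z_v=ye^{i\theta}\zeta$ with $0<y\leq1$, $\zeta^m=1$, and $|\theta|\leq\pi/m$. Then
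$$|1-z_v^m|\geq\max\{1-y,\ |\theta|/\pi\}\geq|z_v-\zeta|/5.$$
This proves \eqref{eq:local} if $|z_v-\zeta|\geq T^{-2}$. Otherwise $\zeta$ has order $a_v$, so $a_v\mid m$, and \eqref{eq:local} follows from $|1-z_v^{a_v}|\leq T|z_v-\zeta|$.

Let $\mathcal A=\{a_v:v\in S\}$. We have $\sum_{v\in S}\delta_ve_v\ll\log(2sm)$. Group the places according to $a_v$ and use \eqref{eq:lambda} and \eqref{eq:local}. If $m>T$, use \eqref{eq:T} at the infinite places instead. We find that the left side of \eqref{eq:Spart} is at most
$$\frac{\kappa mh}{20}+h\sum_{a\in\mathcal A,\ a\mid m}a+O\bigl(\tau(m)+\log(2sm)\bigr).$$
By Theorem~\ref{thm:logs}(a), the last term is at most $\kappa mh/10$ once $m$ exceeds a suitable constant times $s^{1+\eps}$. If such an $m$ violates \eqref{eq:Spart}, then $\sum_{a\in\mathcal A,\,a\mid m}a/m\geq\kappa/10$. The terms with $m/a>20s/\kappa$ contribute at most $\kappa/20$ to this sum. Adding the remaining terms over all violating $m$, we see that the number of these $m$ is at most
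$$\frac{20}{\kappa}\,s\sum_{j\leq20s/\kappa}\frac1j\ll s\log2s.$$
This completes the proof.
\end{proof}

\subsection{The quotients $(\alpha^m-1)/(\beta^n-1)$}
Let $\alpha,\beta\in\bar K^*$. We call a finite set $\cP\subset\N^2$ \emph{admissible} for $(\alpha,\beta)$ if both coordinate projections are injective on $\cP$, and
$$\alpha^m\neq1,\qquad\beta^n\neq1,\qquad\alpha^m\neq\beta^{\pm n}\qquad\text{for all $(m,n)\in\cP$.}$$
We then write $w_{m,n}=(\alpha^m-1)/(\beta^n-1)$. Corvaja and Zannier \cite{CZ} studied such quotients with the Subspace Theorem. We need two counting results for them.

\begin{proposition}\label{prop:algebraic}
Let $E$ and $S$ be as above, and let $\alpha,\beta\in E^*$ be not both roots of unity. Let $\cP$ be admissible for $(\alpha,\beta)$. Assume that for each $v\notin S$ the function $(m,n)\mapsto\log|w_{m,n}|_v$ on $\cP$ is the restriction of a linear form. Then $|\cP|\ll s^{1+\eps}$.
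\end{proposition}
\begin{proof}
We may take all but finitely many of the linear forms to be zero. By symmetry, assume that $\alpha$ is not a root of unity. After removing $O(s^{1+\eps})$ pairs, we may assume that \eqref{eq:Spart} holds for $x=\alpha^m$. If $\beta$ is not a root of unity, we may assume the same for $y=\beta^n$. Write $w=w_{m,n}$.

Suppose first that $\beta$ is a root of unity, and put $\bfy=(x,1-x)$. Then $\log|1-x|_v$ equals $m\log^+|\alpha|_v-\lambda_v(x)$ for $v\in S$, and $\log|w|_v-\lambda_v(y)$ for $v\notin S$. By \eqref{eq:lambda} and \eqref{eq:Spart}, the vector $\ell(\bfy)$ is within $\kappa h(\bfy)$ of a fixed linear function of $(m,n)$. By Corollary~\ref{cor:plane}, the points $\bfy$ lie on $O(1)$ lines through the origin. Each line contains at most one of them, so $O(1)$ pairs remain.

Now suppose that $\beta$ is not a root of unity, and put $\bfy=(x,-wy,w)$. Its coordinates add up to $1$, and $h(\bfy)\geq\max\{h(x),h(y)\}$. For $v\in S$ we have
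$$\log|w|_v=m\log^+|\alpha|_v-n\log^+|\beta|_v-\lambda_v(x)+\lambda_v(y).$$
So $\ell(\bfy)$ differs from a fixed linear function of $(m,n)$ by at most
$$2\cdot\frac\kappa4\bigl(h(x)+h(y)\bigr)\leq\kappa h(\bfy).$$
By Corollary~\ref{cor:plane}, it suffices to count the pairs with $Ax-Bwy+Cw=0$ for a fixed $(A,B,C)\neq(0,0,0)$. Multiplying by $y-1$ gives
$$(A-B)xy+(C-A)x+By-C=0.$$
The four coefficients have sum zero and are not all zero.

If exactly two coefficients are nonzero, then two of $xy,x,y,1$ are equal. This contradicts admissibility. So three or four are nonzero. The ratios of any three of these monomials determine $(x,y)$, so Theorem~\ref{thm:ESS}(a) leaves $O(1)$ points $(x,y)$ with no vanishing proper subsum. If a proper subsum vanishes, then there are four terms and they split into two vanishing pairs. The splitting determines $x$, or $y$, or both $xy$ and $x/y$. Each of $x$ and $y$ determines $(m,n)\in\cP$, so again there are $O(1)$ pairs.
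\end{proof}

\begin{proposition}\label{prop:transcendental}
Let $\alpha,\beta\in\bar K^*$ be not both in $\Qbar$, and let $\cP$ be admissible for $(\alpha,\beta)$. If all $w_{m,n}$ lie in a multiplicative group of rank at most $g$, then $|\cP|\leq2g+32$.
\end{proposition}
\begin{proof}
We may assume that $\alpha\notin\Qbar$ and that $\cP=\{(m_i,n_i):1\leq i\leq N\}$ with $N\geq g+33$. The lattice $\Lambda$ of $e\in\Z^N$ with $\prod_iw_{m_i,n_i}^{e_i}=1$ has rank at least $33$. For $e\in\Lambda$ put
\begin{equation}\label{eq:relation}
f_e=\prod_i(\alpha^{m_i}-1)^{e_i}=\prod_i(\beta^{n_i}-1)^{e_i}.
\end{equation}
The polynomials $X^m-1$ are multiplicatively independent modulo constants, because $\Phi_m$ divides no $X^l-1$ with $l<m$. So $f_e\notin\Qbar$ for $e\neq0$. In particular $\beta\notin\Qbar$. By L\"uroth's theorem, $\Qbar(\alpha)\cap\Qbar(\beta)=\Qbar(t)$, where $t=F_1(\alpha)=F_2(\beta)$ for nonconstant rational functions $F_1,F_2$.

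We first show that $\alpha$ and $\beta$ are multiplicatively dependent. As functions of $t$, the $f_e$ have at least $33$ distinct zeros and poles in all. Choose $31$ of them, $t_1,\ldots,t_{31}$, different from $F_1(\infty)$ and $F_2(\infty)$. By \eqref{eq:relation}, the fibers $F_1^{-1}(t_j)$ and $F_2^{-1}(t_j)$ consist of roots of unity.

Let $\mathcal C$ be the smooth projective curve with function field $\Qbar(\alpha,\beta)$. Let $a$, $b$, $\Delta$ be the degrees of $\alpha$, $\beta$, $t$ on $\mathcal C$. Then $\Delta=a\deg F_1=b\deg F_2$, and $b=[\Qbar(\alpha,\beta):\Qbar(\beta)]\leq\deg F_1$. So $ab\leq\Delta$.

The divisor $t^*(t_1+\cdots+t_{31})$ has degree $31\Delta$. By the Riemann--Hurwitz formula, the ramification indices of $F_1$ that exceed $1$ have sum less than $4\deg F_1$. So the part of the divisor lying over ramification points of $F_1$ has degree less than $4\Delta$. The same holds for $F_2$. At the image $(\alpha(P),\beta(P))$ of any other point $P$ of the divisor, the curve $F_1(X)=F_2(Y)$ is smooth and unramified over the $t$-line. Hence these points $P$ have multiplicity one and have distinct images. This gives more than $23\Delta>22ab$ torsion points on the irreducible plane curve relating $\alpha$ and $\beta$. Its Newton polygon has area at most $ab$. So Theorem~\ref{thm:BS} gives the multiplicative dependence.

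Replacing $\beta$ by $1/\beta$ if necessary, and $g$ by $g+1$, we may assume that a positive power of $\alpha$ equals a positive power of $\beta$. Let $P\in\mathcal C$ be a common zero of $\alpha$ and $\beta$. Then $w_{m,n}-1=(\alpha^m-\beta^n)/(\beta^n-1)$ vanishes at $P$ to the exact order
$$\min\{m\operatorname{ord}_P\alpha,\ n\operatorname{ord}_P\beta\}.$$
Indeed, if the two entries agree, then $\alpha^m/\beta^n$ is a root of unity different from $1$. Each order occurs for at most two elements of $\cP$. In characteristic zero, functions $w$ for which the orders $\operatorname{ord}_P(w-1)$ are positive, finite, and distinct are multiplicatively independent. Hence $N\leq2(g+1)$ for the original $g$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsection{Notation and some lemmas}
For $\sigma\in G$ put
$$\alpha_\sigma=\sigma(q)/q,\qquad\beta_\sigma=\sigma(r)/r.$$
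Since $\cO$ is integrally closed, no positive power of $q$ or $r$ lies in $K$. So some $\alpha_\sigma$ is not a root of unity, and the same is true of some $\beta_\sigma$.

Let $(m,n)$ satisfy \eqref{eq:main}. Each of $q^m$ and $r^n$ is a polynomial over $\cO$ in the other. Hence $\alpha_\sigma^m=1$ if and only if $\beta_\sigma^n=1$. For all other $\sigma$ we have
\begin{equation}\label{eq:unit}
u_\sigma:=\frac{\sigma(q^m)-q^m}{\sigma(r^n)-r^n}=\frac{q^m}{r^n}\cdot\frac{\alpha_\sigma^m-1}{\beta_\sigma^n-1}\in R_\sigma^*.
\end{equation}

Let $K_0$ be the number field $K\cap\Qbar$. The ring $\cO_0=\cO\cap K_0$ contains the integers of $K_0$. So it is the ring of $S_0$-integers for a set of places $S_0$ containing the infinite ones. Comparing unit ranks gives $|S_0|\leq\rho+1$. For a number field $E\supseteq K_0$, let $S_E$ be the set of places above $S_0$.

Let $\mathcal R$ be the integral closure of $\cO\otimes\Q$ in $L$. It contains $L\cap\Qbar$. By integrality, an element of $R_\sigma$ that is invertible in $\mathcal R$ is invertible in $R_\sigma\otimes\Q$.

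\begin{lemma}\label{lem:constants}
Let $E\supseteq K_0$ be a number field and let $\sigma\in G$.
\begin{itemize}
\item[(a)] An element of $E$ that is integral over $\cO$ is an $S_E$-integer.
\item[(b)] If $E\subseteq R_\sigma\otimes\Q$, then $|S_E|\leq\rho+1$.
\item[(c)] Let $\cP$ be a finite set of solutions of \eqref{eq:main} with $\alpha_\sigma^m,\beta_\sigma^n\in E\setminus\{1\}$. For $v\notin S_E$, the function $\log|(\alpha_\sigma^m-1)/(\beta_\sigma^n-1)|_v$ on $\cP$ is the restriction of a linear form in $(m,n)$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a), the minimal polynomial over $K$ has coefficients in $\cO\cap\Qbar=\cO_0$.

In (b), the ring $R_\sigma$ contains an algebraic integer $\theta$ that generates $E$. The ring $\cO_0[\theta]$ has finite index in the ring of $S_E$-integers. So its unit group has rank $|S_E|-1$.

For (c), suppose $\sum_ie_i(m_i,n_i)=(0,0)$ with $e_i\in\Z$ and $(m_i,n_i)\in\cP$. In the corresponding product of the units \eqref{eq:unit}, the powers of $q$ and $r$ cancel. By (a), what remains is an $S_E$-unit. So the function respects all linear relations among the elements of $\cP$.
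\end{proof}

The next lemma is implicit in \cite[Section~4]{Nguyen}.

\begin{lemma}\label{lem:degenerate}
If $(m,n)$ is a nondegenerate solution, then neither $q^m/r^n$ nor $q^mr^n$ lies in $K$.
\end{lemma}
\begin{proof}
Put $x=q^m$, $y=r^n$, and $k=[K(y):K]\geq2$. Both $1,x,\ldots,x^{k-1}$ and $1,y,\ldots,y^{k-1}$ are $\cO$-bases of $\cO[y]$. If $x/y\in K$, it follows that $x/y$ and $y/x$ lie in $\cO$, so $(m,n)$ is degenerate.

Suppose $xy=c\in K$, so that $c\in\cO$. If $k=2$, the conjugate $y'$ satisfies $x/y'\in K$ and $\cO[y']=\cO[x]$. As before, $x/y'\in\cO^*$. If $k\geq3$, let $\mathrm N$ be the norm of $K(y)/K$. The coefficient of $y^{k-1}$ in $x=c/y$ is $\pm c/\mathrm N(y)$, so $c/\mathrm N(y)\in\cO$. Likewise $c/\mathrm N(x)\in\cO$. The product of these two elements is $c^{2-k}$, so $c\in\cO^*$. In both cases $(m,n)$ is degenerate.
\end{proof}

Let $\Omega$ be either $\Qbar^*$ or the group $\mu_\infty$ of roots of unity, and put
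$$H_\Omega=\{\sigma\in G:\alpha_\sigma,\beta_\sigma\in\Omega\}.$$
This is the subgroup fixing the classes of $q$ and $r$ in the torsion-free group $L^*/(L^*\cap\Omega)$. We always have $H_{\mu_\infty}\neq G$. The following is a quantitative form of Nguyen's argument with a union of three subgroups.

\begin{lemma}\label{lem:average}
Assume $H_\Omega\neq G$. For each nondegenerate solution $(m,n)$, at least $|G|/12$ elements $\sigma\in G\setminus H_\Omega$ satisfy $\alpha_\sigma^m\neq\beta_\sigma^{\pm n}$.
\end{lemma}
\begin{proof}
Write $H=H_\Omega$. Let $H_1$ and $H_2$ be the stabilizers of $q^m/r^n$ and $q^mr^n$. They are proper subgroups by Lemma~\ref{lem:degenerate}. We must count the elements outside $H\cup H_1\cup H_2$.

Since $[H_j:H_j\cap H]\leq[G:H]$, we have $|H_j\setminus H|\leq|H_j|(1-1/[G:H])$. So the proportion of such elements is at least
$$\Bigl(1-\frac1{[G:H]}\Bigr)\Bigl(1-\frac1{[G:H_1]}-\frac1{[G:H_2]}\Bigr).$$
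This is at least $1/12$ unless $H_1$ and $H_2$ both have index $2$.

In that case at least $|G|/4$ elements lie outside $H_1\cup H_2$. Suppose one of them is in $H$. It generates $G$ together with $H_1$, and also together with $H_2$. Then $G$ fixes the classes of $q^m/r^n$ and $q^mr^n$ modulo $\Omega$, hence those of $q$ and $r$. This contradicts $H\neq G$.
\end{proof}

\subsection{Repeated rings}

\begin{proposition}\label{prop:repeat}
There are at most $\rho+O((\rho+1)^{1/2+\eps})$ integers $m\in\N$ such that $\cO[q^m]=\cO[q^{m'}]$ for some $m'\in\N$ with $m'<m$. The same holds for $r$.
\end{proposition}
\begin{proof}
Choose $\sigma$ such that $\alpha=\alpha_\sigma$ is not a root of unity. For each $m$ in question fix one $m'$. As in \eqref{eq:unit},
\begin{equation}\label{eq:repeat}
q^{m-m'}\,\frac{\alpha^m-1}{\alpha^{m'}-1}\in R_\sigma^*.
\end{equation}
If $\alpha\notin\Qbar$, the quotients $(\alpha^m-1)/(\alpha^{m'}-1)$ are multiplicatively independent. They lie in the group generated by $R_\sigma^*$ and $q$, so there are at most $\rho+1$ of them.

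Now let $\alpha\in\Qbar$ and $E=K_0(\alpha)$. We may assume that at least one such $m$ exists. Then \eqref{eq:repeat} gives $q\in\mathcal R^*$, so $E\subseteq R_\sigma\otimes\Q$. By Lemma~\ref{lem:constants}(b), we have $|S_E|\leq\rho+1$, and so $[E:\Q]\leq2\rho+2$.

By \eqref{eq:repeat} and Lemma~\ref{lem:constants}(a), the number $(\alpha^{m'}-1)/(\alpha^m-1)$ is an $S_E$-integer. Let $v\notin S_E$ with $|\alpha|_v=1$, and put $l=\gcd(m,m')<m$. In the valuation ring of $v$, the element $\alpha^m-1$ divides $\alpha^{m'}-1$, hence it divides $\alpha^l-1$. Since $(X^l-1)\Phi_m(X)$ divides $X^m-1$, we get $|\Phi_m(\alpha)|_v=1$. Thus $\psi_v(m)=0$ for all $v\notin S_E$, and Proposition~\ref{prop:cyclo} applies.
\end{proof}

\subsection{Proof of part (b)}
Let $\cP$ be a nonempty finite set of nondegenerate solutions that give distinct rings. Both projections are injective on $\cP$. We must show that $|\cP|\ll(\rho+1)^{1+\eps}$. By Lemma~\ref{lem:average} and averaging over $G$, we have:
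\begin{itemize}
\item[($*$)] If $H_\Omega\neq G$, there are $\sigma\notin H_\Omega$ and a subset of $\cP$ with at least $|\cP|/12$ elements that is admissible for $(\alpha_\sigma,\beta_\sigma)$.
\end{itemize}

\textbf{Case 1:} some $\alpha_\sigma$ or $\beta_\sigma$ is not in $\Qbar$. Apply ($*$) with $\Omega=\Qbar^*$. By \eqref{eq:unit}, the $w_{m,n}$ lie in the group generated by $R_\sigma^*$, $q$, and $r$. Proposition~\ref{prop:transcendental} gives $|\cP|\leq12(2\rho+36)$.

\textbf{Case 2:} all $\alpha_\sigma,\beta_\sigma$ are in $\Qbar$, and $q,r\in\mathcal R^*$. Apply ($*$) with $\Omega=\mu_\infty$. The field $E=K_0(\alpha_\sigma,\beta_\sigma)$ lies in $R_\sigma\otimes\Q$. The bound follows from Lemma~\ref{lem:constants}(b),(c) and Proposition~\ref{prop:algebraic}.

\textbf{Case 3:} all $\alpha_\sigma,\beta_\sigma$ are in $\Qbar$, and $q$ or $r$ lies in a maximal ideal $\mathfrak m$ of $\mathcal R$. Here Lemma~\ref{lem:constants}(b) need not apply. We count the pairs according to $[K(q^m):K]$.

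\textbf{Case 3.1:} pairs with $[K(q^m):K]=2$. They all give the same field $F=K(q^m)$, since $q^{mm'}\notin K$ lies in both $K(q^m)$ and $K(q^{m'})$. Let $m_1,n_1\in\N$ be minimal with $q^{m_1},r^{n_1}\in F$, and take $\sigma$ acting nontrivially on $F$.

The numbers $\alpha_\sigma^{m_1}$ and $\beta_\sigma^{n_1}$ lie in $E=F\cap\Qbar$. They are not roots of unity, because no power of $q$ or $r$ is in $K$. We have $[E:K_0]=[EK:K]\leq2$, so $|S_E|\leq2\rho+2$. By Lemma~\ref{lem:degenerate}, the pairs $(m/m_1,n/n_1)$ form an admissible set for $(\alpha_\sigma^{m_1},\beta_\sigma^{n_1})$. Lemma~\ref{lem:constants}(c) and Proposition~\ref{prop:algebraic} show that there are $O((\rho+1)^{1+\eps})$ of them.

\textbf{Case 3.2:} pairs with $[K(q^m):K]\geq3$. We show that there are $O(1)$ of these. By \eqref{eq:unit}, every solution has $q^m/r^n\in\mathcal R^*$. So both $q$ and $r$ lie in $\mathfrak m$, and so do their conjugates $\alpha_\sigma q$ and $\beta_\sigma r$. Two nonproportional solutions would give $q\in\mathcal R^*$. Hence all solutions have the form $j(m_0,n_0)$ with $j\in\N$, for one pair $(m_0,n_0)\in\N^2$.

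Given a solution, write $q^m=f(r^n)$ with $f\in\cO[X]$. Then $u_\sigma\equiv f'(0)\pmod{\mathfrak m}$ whenever $u_\sigma$ is defined. So $u_\sigma/u_{\sigma'}-1$ is an algebraic number in $\mathfrak m$, which means that it is zero. Writing
$$x=\alpha_\sigma^m,\qquad y=\beta_\sigma^n,\qquad x'=\alpha_{\sigma'}^m,\qquad y'=\beta_{\sigma'}^n,$$
we obtain for all $\sigma,\sigma'\in G$ that
\begin{equation}\label{eq:collinear}
(x-1)(y'-1)-(x'-1)(y-1)=0.
\end{equation}

Call $(\sigma,\sigma')$ \emph{good} for $(m,n)$ if $1,x,x'$ are distinct and $x\neq y$. This requires $\sigma$ to avoid the stabilizer of $q^m$, which has index at least $3$, and the stabilizer of $q^m/r^n$, which is proper. It then requires $\sigma'$ to avoid two cosets of the first subgroup. So at least $|G|^2/18$ pairs $(\sigma,\sigma')$ are good. By averaging, it suffices to show that a fixed $(\sigma,\sigma')$ is good for only $O(1)$ solutions.

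For $(m,n)=j(m_0,n_0)$, the left side of \eqref{eq:collinear} is a sum of six terms $\pm\gamma_\nu^j$. By Theorem~\ref{thm:ESS}(b), all but $O(1)$ of its zeros $j$ lie in a residue class $j+b\Z$, $b\in\N$, consisting of zeros. For such a $j$, group the terms according to the value of $\gamma_\nu^b$. By Vandermonde's determinant, each group has sum zero. Embed $\Qbar$ in $\C$. The $\gamma_\nu$ in one group have the same modulus, so complex conjugation shows that each group also has sum zero at $-j$.

Thus \eqref{eq:collinear} remains true when $x,y,x',y'$ are inverted. If $(\sigma,\sigma')$ is good, the two products in \eqref{eq:collinear} are nonzero, and comparing the two equations gives $xy'=x'y$. Then \eqref{eq:collinear} gives $x+y'=x'+y$. Hence $x\in\{x',y\}$, a contradiction. This proves part (b).

\subsection{Proof of parts (a) and (c)}
Let $A$ run through the $N$ rings that arise from nondegenerate solutions. Suppose that $A=\cO[q^m]$ for exactly $1+a_A$ values of $m$, and $A=\cO[r^n]$ for exactly $1+b_A$ values of $n$. By Proposition~\ref{prop:repeat}, both $\sum_Aa_A$ and $\sum_Ab_A$ are at most $U=\rho+O((\rho+1)^{1/2+\eps})$. By part (b), the number of nondegenerate solutions is at most
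$$\sum_A(1+a_A)(1+b_A)\leq N+2U+U^2\leq\rho^2+O((\rho+1)^{3/2+\eps}).$$
This proves (a).

For (c), let $X,Y$ be indeterminates and let $J$ be a set of $d$ integers greater than $1$. For $j>1$, the homogeneous cyclotomic polynomial $\Phi_j(X,Y)$ is symmetric. Put
$$\cO=\Z[X+Y,XY]\bigl[\Phi_j(X,Y)^{-1}:j\in J\bigr],\qquad q=r=X.$$
The ring $\cO$ is a localization of a polynomial ring, so it is integrally closed. It contains no positive power of $X$. Each $R_\sigma$ equals $\Z[X,Y][\Phi_j(X,Y)^{-1}:j\in J]$, whose unit group has rank $d$. Also $[K(X):K]=2$, and $K$ has two roots of unity. So $\rho=d(\cO,q,r)=d$.

Let $U_m=(X^m-Y^m)/(X-Y)=\prod_{1<j\mid m}\Phi_j(X,Y)$ for $m\in\N$, and $U_0=0$. From $X^m=U_mX-XYU_{m-1}$ we get $\cO[X^m]=\cO+U_m\cO X$. So $(m,n)$ is a solution exactly when $m$ and $n$ have the same divisors outside $J$. It is degenerate only if $m=n$.

For $J=\{2,\ldots,d+1\}$, all $d^2+d$ pairs with $m\neq n$ and $m,n\leq d+1$ are nondegenerate solutions. For $J=\{2\cdot4^i:0\leq i<d\}$, the solutions $(4^i,2\cdot4^i)$ give $d$ distinct rings. This finishes the proof of Theorem~\ref{thm:main}.

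\section{An Effective Addendum to Theorem~\ref{thm:main}}\label{sec:add}
We now prove Theorem~\ref{thm:effective}. Here $K$ is a number field, and implied constants are effectively computable in terms of $\cO$, $q$, and $r$. Let $(m,n)$ be a nondegenerate solution. We assume that $M=\max\{m,n\}$ exceeds a large effectively computable constant, and derive a contradiction.

\subsection{Linked conjugates}
Let $\Sigma\supseteq S_L$ be a finite set of places of $L$ such that all $\sigma(q)$ and $\sigma(r)$ are $\Sigma$-units. Suppose $\alpha_\sigma^m\neq1$. By \eqref{eq:unit}, the numbers $\lambda_v(\alpha_\sigma^m)$ and $\lambda_v(\beta_\sigma^n)$ are equal for $v\notin\Sigma$. By Theorem~\ref{thm:logs}(c), both are $O(\log M)$ for $v\in\Sigma$. So \eqref{eq:lambda} gives
$$m\,h(\alpha_\sigma)=n\,h(\beta_\sigma)+O(\log M).$$
This also holds if $\alpha_\sigma^m=1$. Some $h(\alpha_\sigma)$ is positive, and so is some $h(\beta_\sigma)$. Hence $\min\{m,n\}\gg M$. It follows that $\alpha_\sigma$ is a root of unity if and only if $\beta_\sigma$ is.

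Let $H=H_{\mu_\infty}$ and $I=G/H$, and let $o\in I$ be the trivial coset. For $i=\sigma H$ and a place $v$ of $L$ put
$$\xi_i(v)=\log|\sigma(q^m)|_v,\qquad\eta_i(v)=\log|\sigma(r^n)|_v,\qquad P_i(v)=(\xi_i(v),\eta_i(v))\in\R^2.$$
By Kronecker's theorem, the vectors $\xi_i=(\xi_i(v))_v$ are pairwise distinct, and so are the $\eta_i$.

For a sign $e\in\{\pm1\}$, write $i\sim_ej$ if $\xi_i-\xi_j=e(\eta_i-\eta_j)$. These are two $G$-invariant equivalence relations, and both hold only if $i=j$. We call $i$ and $j$ \emph{linked} if one of them holds. We call two points of $\R^2$ \emph{apart} if they differ in both coordinates. The next lemma uses the dominant root argument for common values of linear recurrences, as in \cite{Mignotte}.

\begin{lemma}\label{lem:linked}
\begin{itemize}
\item[(a)] If $P_i(v)$ and $P_j(v)$ are apart for some $v$, then the line through them has slope $e\in\{\pm1\}$, and $i\sim_ej$.
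\item[(b)] Some $i\in I$ is not linked to $o$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $|\alpha_\sigma|_v\neq1$ and $|\beta_\sigma|_v\neq1$. Choose $x=\alpha_\sigma^{\pm m}$ and $y=\beta_\sigma^{\pm n}$ with $|x|_v,|y|_v<1$. Then $w=(1-x)/(1-y)$ is a $\Sigma$-unit of height $O(M)$. If $w\neq1$, then $\lambda_v(w)\gg M$, contrary to Theorem~\ref{thm:logs}(c). So $x=y$, that is, $\alpha_\sigma^m=\beta_\sigma^{\pm n}$. This proves (a) for $j=o$, and the general case follows from the action of $G$.

By Lemma~\ref{lem:average}, some $\sigma\notin H$ has $\alpha_\sigma^m\neq\beta_\sigma^{\pm n}$. Choose $v$ with $|\alpha_\sigma|_v\neq1$. By what we just proved, $|\beta_\sigma|_v=1$. So $\sigma H$ is not linked to $o$.
\end{proof}

In both parts of the theorem we can embed $L$ in $\C$ with $K\subset\R$. Let $\infty$ be the resulting place. Complex conjugation is an element of $G$, and we denote its action on $I$ by $i\mapsto i^*$. We have $P_{i^*}(\infty)=P_i(\infty)$. Since $|z|^2=z\bar z$, we also have
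\begin{equation}\label{eq:modulus}
\xi_i(\infty)=\xi_j(\infty)\ \Longrightarrow\ \xi_i+\xi_{i^*}=\xi_j+\xi_{j^*},
\end{equation}
and likewise for $\eta$.

\subsection{The case of a real place}
Assume (a) of Theorem~\ref{thm:effective}, and choose the embedding so that $K(q^j)\subset\R$. Then $o^*=o$. We show that a real conjugate shares its modulus with no other index (compare \cite{Boyd}).

The vectors $\xi_i$ all have the same Euclidean length, because $G$ permutes the places of $L$. If $\xi_i(\infty)=\xi_o(\infty)$, then \eqref{eq:modulus} gives $\xi_i+\xi_{i^*}=2\xi_o$. By strict convexity, $i=o$. The same holds for $\eta$. So $P_i(\infty)$ and $P_o(\infty)$ are apart for every $i\neq o$. This contradicts Lemma~\ref{lem:linked}.

\subsection{The case $\cO=\Z$}
Assume (b) of Theorem~\ref{thm:effective}. If $i^*=i$ for some $i$, then a power of a conjugate of $q$ is real, and the previous subsection applies. So assume $i^*\neq i$ for all $i$. If $|I|=2$, the fixed field of $H$ is imaginary quadratic and contains a power of $q$, which is excluded. Hence $|I|\geq4$. From here on $q$ and $r$ play symmetric roles. We show that all indices are linked, contrary to Lemma~\ref{lem:linked}(b).

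\textbf{Case 1:} one of $\xi_i(\infty)$ and $\eta_i(\infty)$, say the first, is independent of $i$. The infinite places of $L$ are all conjugate, so $\xi_i(v)$ is independent of $i$ at each of them. Hence $\xi_i(v)$ is nonconstant in $i$ for some finite $v\in\Sigma$. Call $i$ maximal if it maximizes $\xi_i(v)$. By \eqref{eq:modulus}, the sum $\xi_i(v)+\xi_{i^*}(v)$ is constant, so $i$ and $i^*$ are never both maximal. Thus at least two indices are not maximal.

Since $\cO=\Z$, the numbers \eqref{eq:unit} and their conjugates are algebraic units. Together with Theorem~\ref{thm:logs}(c), this gives
$$\max\{\xi_i(v),\xi_j(v)\}=\max\{\eta_i(v),\eta_j(v)\}+O(\log M)\qquad\text{for $i\neq j$.}$$
Let $i$ be maximal and $j$ not maximal. Applying this to $j$ and a second nonmaximal index gives $\xi_i(v)-\eta_j(v)\gg M$. Applying it to $i$ and $j$ then gives $\eta_i(v)>\eta_j(v)$. So $i\sim_{+1}j$ by Lemma~\ref{lem:linked}(a). By transitivity, all indices are linked.

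\textbf{Case 2:} neither coordinate of $P_i:=P_i(\infty)$ is constant. Then two of these points, say $P_l$ and $P_j$, are apart. Let $e$ be the sign with $l\sim_ej$. Since $P_{l^*}=P_l$, we also have $l^*\sim_ej$, and so $l\sim_el^*$.

We first show that $\sim_{-e}$ is the equality relation. If not, then there is $l'\neq l$ with $l'\sim_{-e}l$, because $G$ is transitive on $I$. If $P_{l'}=P_l$, then $l'\sim_ej\sim_el$, which is impossible. Otherwise $P_{l'}$ and $P_{l^*}=P_l$ are apart, on a line of slope $-e$. Then $l^*\sim_{-e}l'\sim_{-e}l$, which is impossible too.

Next we show that any two points $P_i$ and $P_k$ are equal or apart. Suppose, say, that they agree in the first coordinate only. A point with a different first coordinate is apart from one of them, say from $P_i$. As above, $i\sim_ei^*$. The points at $\infty$ show that neither $k$ nor $k^*$ is linked to $i$ or to $i^*$.

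Choose a place $v$ with $\xi_i(v)\neq\xi_{i^*}(v)$. Then $P_i(v)$ and $P_{i^*}(v)$ are opposite corners of a square with sides parallel to the axes. By Lemma~\ref{lem:linked}(a), each of $P_k(v)$ and $P_{k^*}(v)$ shares a coordinate with both of these corners. So each is one of the other two corners. They are different corners, because \eqref{eq:modulus} gives $\xi_k+\xi_{k^*}=\xi_i+\xi_{i^*}$. Hence $k\sim_{-e}k^*$, a contradiction.

So any two of the points $P_i$ are equal or apart, and they are not all equal. By Lemma~\ref{lem:linked}(a), all indices are equivalent under $\sim_e$. This finishes the proof of Theorem~\ref{thm:effective}.

\section{Final Remarks and Further Questions}\label{sec:last}
\subsection{Effectiveness}
Theorem~\ref{thm:effective} does not answer \cite[Question~6.1]{Nguyen} in full. Over $\Z$, it leaves the case where $q$ and $r$ have powers in an imaginary quadratic field. A typical instance is $q=2+i$ and $r=3+2i$. No place is then dominant for both $q/\bar q$ and $r/\bar r$, so Lemma~\ref{lem:linked}(a) gives no information.

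\begin{question}
Can one effectively bound the solutions $(m,n)\in\N^2$ of
$$\operatorname{Im}\,(2+i)^m=\pm\operatorname{Im}\,(3+2i)^n\,?$$
\end{question}

\subsection{The second order term}
The error $d^{3/2+\eps}$ in Corollary~\ref{cor:sharp} comes only from the term $D^{1/2+\eps}$ in Proposition~\ref{prop:cyclo}. Our examples have positive transcendence degree, and we do not claim that the upper bound is sharp for subrings of $\Qbar$.

\begin{question}
Is $C(d)=d^2+O(d)$? What is the true order of growth if $\cO$ is restricted to rings of $S$-integers?
\end{question}

\end{document}
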